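\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ii}{{\scriptstyle\sqrt{-1}}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\TW}{F_{\mathrm{TW}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}

\begin{document}

\title[Last passage percolation and the tt*-Toda equations]
{Last passage percolation and the large rank limit of the tt*-Toda equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
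We solve the tt$^*$-Toda equations by a random growth model. The tau functions of the global solutions are distribution functions of renormalized last passage times, for independent exponential weights whose rates are the values of the positive affine roots on the monodromy exponents. The Weyl alcove which parametrizes the solutions is the region where these rates are positive. We then find the limit of the global solutions as the rank tends to infinity, in terms of the Newton potential of the distribution of the exponents, and we prove a Tracy--Widom limit theorem at gaps between the exponents. For the quantum cohomology of $\bC P^n$ this gives a rigorous form of the large $n$ limit of Bourdeau and Douglas. It has a third order phase transition, at which the rescaled tt$^*$ metric converges to the Hastings--McLeod solution of the second Painlev\'e equation.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

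The tt$^*$ equations of Cecotti and Vafa \cite{CV1} govern the Hermitian metric on the ground states of a supersymmetric field theory in two dimensions. The best understood examples are the tt$^*$-Toda equations
\begin{equation}\label{toda}
2(w_i)_{t\bar t}=-e^{2(w_{i+1}-w_i)}+e^{2(w_i-w_{i-1})},\qquad i\in\bZ,
\end{equation}
for real functions $w_i$ of $|t|$ with $w_{i+n+1}=w_i$ and $w_i+w_{n-i}=0$. Their global solutions, meaning those which are smooth on $\bC^*$, were classified in \cite{GL}\cite{GIL1}\cite{M1}\cite{M2}\cite{GIL2}. They form a convex polytope. Guest and Ho \cite{GH} identified this polytope, through the Stokes data, with the fixed set of an involution of a Weyl alcove of $SU_{n+1}$. One of its vertices corresponds to the quantum cohomology of $\bC P^n$ \cite{CV2}.

This theory describes each solution near $t=0$ and near $t=\infty$, with $n$ fixed. We consider two further questions. The first is to find a formula for the solutions in which the inequalities defining the alcove visibly force smoothness for all $t$, in the spirit of the principle of \cite{CV3} that unitarity implies regularity. The second is to describe the solutions at all scales when $n$ is large. For $\bC P^n$, Bourdeau and Douglas \cite{BD} obtained a large $n$ solution in 1993 by a saddle point argument in the field theory. We have not found in the literature a proof that solutions of (\ref{toda}) converge as $n\to\infty$.

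To describe our answers, put $N=n+1$. Section \ref{tt*toda} recalls how a global solution determines monodromy exponents $\dots\le\la_{-1}\le\la_0\le\la_1\le\cdots$ with $\la_{j+N}=\la_j+1$. In section \ref{lpp} we place an exponential random variable of rate $\la_j-\la_i$ at each point of the quadrant $i<k\le j$. Let $F_k$ be the distribution function of the renormalized last passage time from the corner to infinity. In the interior of the polytope we prove that
\[
e^{2w_k}=C_k\,(|t|/N)^{\gamma_k}\,\frac{F_{k+1}(T)}{F_k(T)},\qquad T=-2N\log(|t|/N),
\]
with explicit constants $C_k,\gamma_k$, and we give a version which is valid on the boundary (Theorem \ref{thm:lpp}). Thus the solution is smooth because it is a ratio of positive probabilities.

The rest of the article concerns large $n$. In section \ref{tw} we show that, near a gap between the $\la_j$, the solution is approximated by the Hastings--McLeod solution of the second Painlev\'e equation (Theorem \ref{thm:tw}). In section \ref{large} we give the limit of any sequence of global solutions whose exponents have a limiting distribution (Theorem \ref{thm:large}, proved in section \ref{proof}). Section \ref{examples} applies these results to $\bC P^n$. That solution has a third order phase transition at
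\[
|t|=\tfrac14e^{-\gamma_E}N,
\]
where $\gamma_E$ is Euler's constant. In a window of relative width $N^{-2/3}$ around this point, its tau function $F_0$ converges to the Tracy--Widom distribution (Corollary \ref{cor:cpn}).

Readers who know the isomonodromy theory of (\ref{toda}) will recognize the constants $C_k$, which appear in \cite{TW2}\cite{GIL2}. We claim neither these constants nor the existence of global solutions as new, and we use the known uniqueness theorem. Fredholm determinants and series for tau functions of the radial Toda equations can be found in \cite{TW2}\cite{GaL}\cite{BGT}\cite{GGH}. What is new here is the probabilistic representation and the two limit theorems. We treat only the equations (\ref{toda}), not those of other Lie types.

Readers who know integrable probability will recognize the growth model. The rates $i+j+\mathrm{const}$ were considered by Forrester and by Johansson \cite{J2}. They lead to the Bessel kernel, which has a Tracy--Widom limit \cite{BF}. General rates were studied in \cite{BP}, and another relation between random growth and the Toda lattice is given in \cite{MQR}. Our contour estimate in Lemma \ref{lm:hankel} follows \cite{J2}.

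\section{The tt$^*$-Toda equations}\label{tt*toda}

Let $n\ge1$ and $N=n+1$. Let $\cP_n$ be the set of real sequences $\gamma=(\gamma_i)_{i\in\bZ}$ such that
\[
\gamma_{i+N}=\gamma_i,\qquad \gamma_i+\gamma_{n-i}=0,\qquad \gamma_{i+1}-\gamma_i\ge-2.
\]
We call $\gamma$ \emph{generic} if all the inequalities are strict. Generic points are dense in $\cP_n$.

\begin{thm}\cite{GL}\cite{GIL1}\cite{M1}\cite{M2}\cite{GIL2}\label{thm:known}
For each $\gamma\in\cP_n$ there is exactly one global solution $w=w^\gamma$ of (\ref{toda}) with $2w_i/\log|t|\to\gamma_i$ as $t\to0$. Every global solution is of this form, and tends to $0$ as $|t|\to\infty$.
\end{thm}

This is the only fact about (\ref{toda}) that our proofs use. We define the exponents of $w^\gamma$ by
\[
\la_j=\frac{\gamma_j+2j+1}{2N},\qquad j\in\bZ.
\]
The conditions on $\gamma$ become
\begin{equation}\label{alcove}
\la_{j+N}=\la_j+1,\qquad \la_{-1-j}=-\la_j,\qquad \la_j\le\la_{j+1}.
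\end{equation}
In particular $0\le\la_0\le\dots\le\la_n\le1$ and $\la_j+\la_{n-j}=1$. By \cite{GH}, the numbers $e^{2\pi\ii\la_j}$ $(0\le j\le n)$ are the eigenvalues of $(-1)^N\tilde M^{(0)}$, where $\tilde M^{(0)}$ is the matrix which encodes the Stokes data. The differences $\la_j-\la_i$ with $i<j$ are the values of the positive affine roots of $\mathfrak{sl}_N$, and their positivity defines the open alcove.

\subsection{A stability estimate}
We shall need to compare solutions uniformly in $N$. Put $y=\log(|t|/N)$. For an $N$-periodic real sequence $f$, put $\|f\|^2=\frac1N\sum_{k=0}^nf_k^2$, and let $\langle\ ,\ \rangle$ be the corresponding inner product. If $W$ is a $C^2$ function of $y\in\bR$ whose values are $N$-periodic sequences with $\sum_{k=0}^nW_k=0$, we write
\begin{equation}\label{rho}
\rho_k=2e^{\,y+N(W_k-W_{k-1})},\qquad r_k=W_k''-\tfrac N2(\rho_k^2-\rho_{k+1}^2).
\end{equation}
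Then $w=NW$ satisfies (\ref{toda}) if and only if $r=0$.

\begin{lm}\label{lm:stable}
Let $W=w^\gamma/N$. Let $\tilde W$ be another function as above, with associated $\tilde\rho,\tilde r$. Assume that $\tilde W\to0$ as $y\to\infty$, that $\tilde W/y\to\tilde g$ as $y\to-\infty$, and that all $\tilde\rho_k\ge1$ for $y\ge y_0$. Put
\[
\Delta=\Big\|\frac\gamma{2N}-\tilde g\Big\|+\int_\bR\|\tilde r\|\,dy.
\]
Then
\[
\|W-\tilde W\|\le(2+|y-y_0|)\,\Delta,\qquad
\int_\bR\frac{\|\rho-\tilde\rho\|^2}{2+|y-y_0|}\,dy\le\Delta^2 .
\]
\end{lm}

\begin{proof}
We may assume $\Delta<\infty$. Put $e=W-\tilde W$, so that $N(e_k-e_{k-1})=\log(\rho_k/\tilde\rho_k)$. Summation by parts and the inequality $(a^2-b^2)\log(a/b)\ge2(a-b)^2$ give
\[
\langle e'',e\rangle=\frac1{2N}\sum_{k=0}^n(\rho_k^2-\tilde\rho_k^2)\log\frac{\rho_k}{\tilde\rho_k}-\langle\tilde r,e\rangle
\ \ge\ \|\rho-\tilde\rho\|^2-\|\tilde r\|\,\|e\|.
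\]
For $\eta>0$ the function $\phi=(\|e\|^2+\eta^2)^{1/2}$ therefore satisfies
\[
\phi''\ge\langle e'',e\rangle/\phi\ge\|\rho-\tilde\rho\|^2/\phi-\|\tilde r\|.
\]
Hence $\phi'+\int_{-\infty}^y\|\tilde r\|$ is nondecreasing, and $\phi'$ has limits at $-\infty$ and $\infty$. By Theorem \ref{thm:known} and the hypotheses, these limits are $-\|\gamma/2N-\tilde g\|$ and $0$. It follows that
\begin{equation}\label{phi}
|\phi'|\le\Delta,\qquad\int_\bR\frac{\|\rho-\tilde\rho\|^2}{\phi}\,dy\le\Delta .
\end{equation}
As $e$ has mean zero, for $y\ge y_0$ we have
\[
\|e\|\le\max e-\min e\le\sum_{k=0}^n(e_k-e_{k-1})^+
\le\frac1N\sum_{k=0}^n(\rho_k-\tilde\rho_k)^+\le\|\rho-\tilde\rho\|.
\]
Letting $\eta\to0$ in (\ref{phi}), we obtain $\int_{y_0}^\infty\|e\|\,dy\le\Delta$. Thus $\|e\|\le\Delta$ at some point of $[y_0,y_0+1]$. Both assertions now follow from (\ref{phi}) with $\eta\to0$.
\end{proof}

Take $\tilde W=w^{\tilde\gamma}/N$, for which $\tilde r=0$ and a suitable $y_0$ exists by Theorem \ref{thm:known}. This gives:

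\begin{cor}\label{cor:cont}
If $\gamma\to\tilde\gamma$ in $\cP_n$, then $w^\gamma\to w^{\tilde\gamma}$ locally uniformly on $\bC^*$.
\end{cor}

\section{Last passage percolation}\label{lpp}

Fix $\gamma\in\cP_n$ and $k\in\bZ$ with $\la_{k-1}<\la_k$. For $i<k\le j$ let $X_{ij}$ be independent random variables with
\[
\bP(X_{ij}>x)=e^{-(\la_j-\la_i)x},\qquad x\ge0.
\]
A \emph{path} is a sequence of pairs $(i,j)$ in which each step either lowers $i$ by $1$ or raises $j$ by $1$. In terms of roots, each step adds a simple root.

\begin{df}
For an integer $m>|k|/N$, the last passage time $L_k^{(m)}$ is the maximum of $\sum_{(i,j)\in\pi}X_{ij}$ over all paths $\pi$ from $(k-1,k)$ to $(-mN,mN-1)$.
\end{df}

Its distribution will be expressed by Hankel operators. For $\delta>0$ let $\cC_\delta$ be the boundary of the region $\{|\arg v|\le\frac\pi4,\ \operatorname{Re}v\ge\delta\}$, oriented upwards. Given a meromorphic function $\Psi$, put
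\[
h^\pm(x)=\frac1{2\pi\ii}\int_{\cC_\delta}\Psi(\pm v)^{\pm1}e^{-xv}\,dv,\qquad
D_\Psi(T)=\det(I-H_T^+H_T^-),
\]
where $H_T^\pm$ is the operator on $L^2(0,\infty)$ with kernel $h^\pm(T+x+x')$. If the integrals converge absolutely at $x=T$, then $h^\pm(T+x)=O(e^{-\delta x})$. The operators are then Hilbert--Schmidt, and $D_\Psi(T)$ is defined. The zeros and poles of our functions $\Psi$ will be real and nonzero. We take $\delta$ smaller than their absolute values, and then $D_\Psi$ does not depend on $\delta$. Finally, let
\[
S_k(v)=\prod_{j=k}^{k+n}\frac{\Gamma(\la_j-v)}{\Gamma(1-\la_j+v)}.
\]

\begin{thm}\label{thm:lpp}
Let $w=w^\gamma$ and $T=-2N\log(|t|/N)$.

(i) If $\la_{k-1}<\la_k$, then $L_k^{(m)}-2N\log m$ converges in distribution as $m\to\infty$. The limiting distribution function is $F_k=D_\Psi$, where $\Psi(v)=S_k(c+v)/S_k(c)$ for any $c\in(\la_{k-1},\la_k)$. It is entire, it is positive on $\bR$, and
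\begin{equation}\label{tau}
\frac{|t|^2}{N^2}\,e^{2(w_k-w_{k-1})}=-\frac{d^2}{dT^2}\log F_k(T).
\end{equation}

(ii) If $\gamma$ is generic, then for all $k$
\begin{equation}\label{main}
e^{2w_k}=C_k\Big(\frac{|t|}N\Big)^{\gamma_k}\frac{F_{k+1}(T)}{F_k(T)},\qquad
C_k=\prod_{j=k+1}^{k+n}\frac{\Gamma(\la_j-\la_k)}{\Gamma(1-\la_j+\la_k)}.
\end{equation}
\end{thm}

Formula (\ref{tau}) says that $F_k$ is a tau function. The proof occupies the next three subsections.

\subsection{Finite arrays}
In this subsection $(\la_j)_{j\in\Lambda}$ is any strictly increasing sequence indexed by a finite interval $\Lambda\subset\bZ$, and all indices lie in $\Lambda$. Let $P_k$ be the distribution function of the last passage time from $(k-1,k)$ to $(\min\Lambda,\max\Lambda)$. Put
\[
s_k(v)=\frac{\prod_{i<k}(v-\la_i)}{\prod_{j\ge k}(\la_j-v)},\qquad
b_k=-\operatorname*{Res}_{v=\la_k}s_k=\frac{\prod_{i<k}(\la_k-\la_i)}{\prod_{j>k}(\la_j-\la_k)}.
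\]

\begin{lm}\label{lm:finite}
Let $T>0$, and assume that $k-2,k+1\in\Lambda$.

(a) $P_k(T)=D_\Psi(T)$ with $\Psi(v)=s_k(c+v)/s_k(c)$, for any $c\in(\la_{k-1},\la_k)$.

(b) $-(\log P_k)''=R_k/R_{k-1}$, where $R_k=b_ke^{-\la_kT}P_{k+1}/P_k$.
\end{lm}

\begin{proof}
Let $\Lambda_-=\{i<k\}$ and $\Lambda_+=\{j\ge k\}$. Let $G$ be the $\Lambda_-\times\Lambda_+$ matrix with entries $1/(\la_j-\la_i)$. For $j\in\Lambda_+$ and $i\in\Lambda_-$ put
\[
A_j=\frac{\prod_{i'\in\Lambda_-}(\la_j-\la_{i'})}{\prod_{j'\in\Lambda_+\setminus j}(\la_{j'}-\la_j)},\qquad
B_i=\frac{\prod_{j'\in\Lambda_+}(\la_{j'}-\la_i)}{\prod_{i'\in\Lambda_-\setminus i}(\la_i-\la_{i'})}.
\]
We claim that
\begin{equation}\label{series}
P_k(T)=\sum_{I,J}(-1)^{|I|}(\det G_{IJ})^2\prod_{j\in J}A_je^{-\la_jT}\prod_{i\in I}B_ie^{\la_iT},
\end{equation}
where the sum is over $I\subseteq\Lambda_-$, $J\subseteq\Lambda_+$ with $|I|=|J|$.

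Suppose first that $|\Lambda_-|=|\Lambda_+|=p$. For geometric weights with parameters $x_iy_j$, the Robinson--Schensted--Knuth correspondence shows that the last passage time is at most $l$ with probability
\[
\prod_{i,j}(1-x_iy_j)\sum_{\alpha_1\le l}\mathsf s_\alpha(x)\mathsf s_\alpha(y)
=\det\Big(\frac{1-(x_iy_j)^{l+p}}{1-x_iy_j}\Big)\Big/\det\Big(\frac1{1-x_iy_j}\Big).
\]
Here $\mathsf s_\alpha$ is the Schur function of the partition $\alpha$ (see \cite{J1}\cite{Ok}\cite{BP}), and the equality follows from the Cauchy--Binet formula and Cauchy's determinant. Take $x_iy_j=e^{-\eta(\la_j-\la_i)}$, $l=\lfloor T/\eta\rfloor$, and let $\eta\to0$. We obtain
\[
P_k(T)=\det(G-EGE')/\det G=\det(I-EGE'G^{-1}),
\]
with $E=\diag(e^{\la_iT})$ and $E'=\diag(e^{-\la_jT})$. The inverse of the Cauchy matrix $G$ has $(j,i)$ entry $A_jB_i/(\la_j-\la_i)$. Expanding in minors gives (\ref{series}).

Now let the smallest $\la_i$ tend to $-\infty$. The weights in its row tend to $0$, so $P_k$ tends to the distribution function for the array without that row. In (\ref{series}), the terms in which $I$ contains this index tend to $0$, because $T>0$. The other terms tend to those of the smaller array. The last column can be removed in the same way. This proves (\ref{series}) for all rectangles.

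(a) By the residue theorem, for $x>0$,
\[
h^+(x)=s_k(c)^{-1}\sum_jA_je^{-(\la_j-c)x},\qquad h^-(x)=s_k(c)\sum_iB_ie^{-(c-\la_i)x}.
\]
Thus $H^\pm_T$ have finite rank. Since $\int_0^\infty e^{-(\la_j-c)x}e^{-(c-\la_i)x}dx=G_{ij}$, the expansion of $D_\Psi(T)$ in minors is (\ref{series}).

(b) For disjoint $K,K'\subseteq\Lambda$ write $[K,K']=\prod_{a\in K,\,b\in K'}(\la_b-\la_a)$. Given $I,J$, let $I'=\Lambda_-\setminus I$ and $J'=\Lambda_+\setminus J$. Cauchy's formula for $\det G_{IJ}$ gives
\[
(-1)^{|I|}(\det G_{IJ})^2\prod_JA_j\prod_IB_i
=(-1)^{|I|}\frac{[I',J]\,[I,J']}{[I',I]\,[J,J']}
=\frac{[\Lambda_-,\Lambda_+]}{[I'\cup J,\ I\cup J']}.
\]
With $p=|\Lambda_-|$, formula (\ref{series}) therefore becomes
\[
\tau_k:=\frac{e^{-T\sum_{i<k}\la_i}}{[\Lambda_-,\Lambda_+]}\,P_k
=\sum_{K\subseteq\Lambda,\ |K|=p}\frac{e^{-T\sum_{a\in K}\la_a}}{[K,\Lambda\setminus K]}.
\]
The right hand side is a classical tau function of the open Toda lattice (cf.\ \cite{Ko}). Indeed, let $f(T)=\sum_ae^{-\la_aT}/[\{a\},\Lambda\setminus a]$, and let $\mathsf H_p=\det(f^{(\alpha+\beta)})_{0\le\alpha,\beta<p}$. The Cauchy--Binet and Vandermonde formulae give $\tau_k=(-1)^{p(p-1)/2}\mathsf H_p$. Jacobi's identity $\mathsf H_p\mathsf H_p''-(\mathsf H_p')^2=\mathsf H_{p-1}\mathsf H_{p+1}$ then reads
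\[
-(\log\tau_k)''=\tau_{k-1}\tau_{k+1}/\tau_k^2 .
\]
As $\tau_{k+1}/\tau_k=R_k$, this is (b).
\end{proof}

\subsection{A lemma on Hankel operators}
All our limits of determinants will be taken by means of one lemma. It concerns functions of the form
\begin{equation}\label{form}
\Psi(v)=e^{av}\prod_j\Big(\frac{e^{-\eps_jv}}{1-\eps_jv}\Big)^{\sgn\eps_j},
\qquad a,\eps_j\in\bR,\quad\sum_j\eps_j^2<\infty .
\end{equation}
To such a function we attach the increasing function
\[
\omega(R)=\sum_j\frac{|\eps_j|^3R^2}{1+\eps_j^2R^2},\qquad R>0.
\]

\begin{lm}\label{lm:hankel}
Let $\Psi_1,\Psi_2,\dots$ be of the form (\ref{form}), with $a$ bounded and all $|\eps_j|\le1/(2\delta)$. Assume that $\Psi_p(\pm v)^{\pm1}\to\Psi(\pm v)^{\pm1}$ uniformly on compact subsets of $\cC_\delta$, and that
\begin{equation}\label{omega}
\lim_{R\to\infty}\ \liminf_{p\to\infty}\ \omega_p(R)=\infty .
\end{equation}
Then, on each bounded open subset of $\bC$, the function $D_{\Psi_p}$ is defined and holomorphic for large $p$, and converges uniformly to $D_\Psi$.
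\end{lm}

\begin{proof}
Let $\ell(z)=-z-\log(1-z)$ and $\theta=e^{\pi\ii/4}$. Since $\ell'(z)=z/(1-z)$, we have, for $r>0$,
\[
\pm\frac d{dr}\operatorname{Re}\ell(\pm r\theta)=-\frac{r^2}{\sqrt2\,(1\mp\sqrt2\,r+r^2)}\le-\frac{r^2}{3(1+r^2)}.
\]
Hence $\pm\operatorname{Re}\ell(\pm r\theta)\le-\frac19r^3/(1+r^2)$, and the same holds with $\bar\theta$ in place of $\theta$. On the two rays of $\cC_\delta$ this gives
\[
|\Psi_p(\pm v)^{\pm1}|\le\exp\big(|v|\,(|a|-\tfrac19\omega_p(|v|))\big).
\]
By (\ref{omega}) and dominated convergence, for every $K>0$,
\[
\int_{\cC_\delta}\big|\Psi_p(\pm v)^{\pm1}-\Psi(\pm v)^{\pm1}\big|\,e^{K|v|}\,|dv|\to0 .
\]
Thus $|h_p^\pm(T+x)-h^\pm(T+x)|\le o(1)\,e^{-\delta x}$, uniformly for $|T|\le K$ and $x\ge0$. The operators $H_T^\pm$ converge in Hilbert--Schmidt norm, so their product converges in trace norm, and the determinants converge. Holomorphy follows from the same bounds.
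\end{proof}

\subsection{Proof of Theorem \ref{thm:lpp}}
Take $\Lambda=\{-mN,\dots,mN-1\}$, and write $P_k^{(m)},s_k^{(m)},b_k^{(m)}$ for the objects of Lemma \ref{lm:finite}. Both sides of part (a) of that lemma are continuous in the $\la_j$ as long as $\la_{k-1}<c<\la_k$. So (a) holds even if some of the other $\la_j$ coincide.

\medskip\noindent\emph{The limit $m\to\infty$.}
Since $\la_{j+N}=\la_j+1$, we have
\[
s_k^{(m)}(v)=S_k(v)\prod_{j=0}^n\frac{\Gamma(m+1+v-\la_j)}{\Gamma(m+\la_j-v)}.
\]
As $\sum_{j=0}^n\la_j=N/2$, Stirling's formula gives
\begin{equation}\label{stirling}
m^{-2Nv}s_k^{(m)}(v)=S_k(v)(1+o(1))
\end{equation}
locally uniformly in $v$. By Lemma \ref{lm:finite}(a),
\[
P_k^{(m)}(T+2N\log m)=D_{\Psi_m}(T),\qquad\Psi_m(v)=m^{-2Nv}\,\frac{s_k^{(m)}(c+v)}{s_k^{(m)}(c)} .
\]
The function $\Psi_m$ has the form (\ref{form}) with $\eps_j=1/(\la_j-c)$, $j\in\Lambda$, and $a=\Psi_m'(0)$ converges by (\ref{stirling}). The limit $\Psi(v)=S_k(c+v)/S_k(c)$ therefore has the same form, with $j\in\bZ$. Condition (\ref{omega}) holds because $\sum_{j\in\bZ}|\eps_j|=\infty$. By Lemma \ref{lm:hankel}, $P_k^{(m)}(T+2N\log m)$ converges, with all derivatives, to the entire function $F_k=D_\Psi$.

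On $\bR$ the function $F_k$ is nonnegative and nondecreasing, being a limit of distribution functions. It tends to $1$ as $T\to\infty$, because the Hilbert--Schmidt norms of $H_T^\pm$ tend to $0$. If it vanished at one real point, it would vanish on a half-line, and hence identically. So $F_k>0$ on $\bR$.

\medskip\noindent\emph{The generic case.}
Taking residues in (\ref{stirling}) gives $m^{-2N\la_k}b_k^{(m)}\to C_k$. Lemma \ref{lm:finite}(b) yields, in the limit,
\[
u_k:=-(\log F_k)''=\frac{R_k}{R_{k-1}},\qquad\text{where now}\quad R_k=C_ke^{-\la_kT}\frac{F_{k+1}}{F_k}.
\]
Let us \emph{define} $w_k$ by (\ref{main}), that is, $e^{2w_k}=R_ke^{(2k+1)T/2N}$. Then
\[
u_k=\frac{|t|^2}{N^2}e^{2(w_k-w_{k-1})},\qquad 2\frac{d^2w_k}{dT^2}=u_k-u_{k+1}.
\]
On radial functions $\partial_t\partial_{\bar t}=N^2|t|^{-2}\partial_T^2$, so $w$ satisfies (\ref{toda}) on $\bC^*$.

The identity $S_{k+N}(v+1)=S_k(v)$ gives $F_{k+N}=F_k$ and $C_{k+N}=C_k$, so $w_{k+N}=w_k$. By (\ref{alcove}), the reflection $(i,j)\mapsto(-1-j,-1-i)$ preserves the rates. Hence $F_{-k}=F_k$. Also $b^{(m)}_{-1-k}b^{(m)}_k=1$, so $C_{-1-k}C_k=1$. It follows that $w_{n-k}=w_{-1-k}=-w_k$. Finally $2w_k=\gamma_k\log|t|+O(1)$ as $t\to0$. By Theorem \ref{thm:known}, $w=w^\gamma$. This proves (\ref{tau}) and (\ref{main}) for generic $\gamma$.

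\medskip\noindent\emph{The general case.}
Suppose only that $\la_{k-1}<\la_k$. Approximate $\gamma$ by generic points, keeping $c$ fixed. The left hand side of (\ref{tau}) converges by Corollary \ref{cor:cont}. The right hand side converges by Lemma \ref{lm:hankel}, where (\ref{omega}) again follows from $\sum|\eps_j|=\infty$. So (\ref{tau}) holds for $\gamma$.

In particular $\log F_k$ is strictly concave. As it is nondecreasing, $F_k(T)\to0$ as $T\to-\infty$. Thus $F_k$ is a distribution function, and the proof is complete.
\qed

\section{The Tracy--Widom limit}\label{tw}

The Hastings--McLeod function $q$ is the solution of $q''=sq+2q^3$ with $q(s)\sim\Ai(s)$ as $s\to\infty$. It is smooth and positive on $\bR$ \cite{HM}. The Tracy--Widom distribution function is $\TW(s)=\det(I-\mathsf A_s^2)$, where $\mathsf A_s$ has kernel $\Ai(s+x+x')$ on $L^2(0,\infty)$. By \cite{TW1},
\begin{equation}\label{twformula}
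\TW(s)=\exp\Big(-\int_s^\infty(x-s)\,q(x)^2\,dx\Big).
\end{equation}

Let $\gamma\in\cP_n$ and $\la_{k-1}<\la_k$. On the interval $(\la_{k-1},\la_k)$ the function
\[
(\log S_k)''(v)=\sum_{j\ge k}(\la_j-v)^{-2}-\sum_{i<k}(v-\la_i)^{-2}
\]
increases from $-\infty$ to $\infty$. Let $c$ be its zero, and put
\[
\mu=(\log S_k)'(c),\qquad\sigma=\Big(\sum_{j\in\bZ}|\la_j-c|^{-3}\Big)^{1/3},\qquad d=\min_j|\la_j-c|.
\]
When $k=0$ we have $c=0$ and $d=\la_0$, by (\ref{alcove}).

\begin{thm}\label{thm:tw}
Consider a sequence of triples $(n,\gamma,k)$ as above.

(i) If $\sigma d\to\infty$, then $F_k(\mu+\sigma s)\to\TW(s)$, and
\[
\sigma\,\frac{|t|}N\,e^{w_k-w_{k-1}}\to q(s)\qquad\text{at}\qquad|t|=Ne^{-(\mu+\sigma s)/2N}.
\]
Both limits are locally uniform in $s\in\bR$, with all derivatives.

(ii) If $k=0$ throughout, the condition $\sigma d\to\infty$ is also necessary for the first limit.
\end{thm}

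The $N$ exponents $\la_k,\dots,\la_{k+n}$ lie in $(c,c+1)$, so $\sigma^3\ge N$. Hence (i) applies whenever $n\to\infty$ and $d$ is bounded away from $0$.

\begin{proof}
(i) Rescaling $v$ in the integrals and $x,x'$ in the kernels, we obtain
\[
F_k(\mu+\sigma s)=D_\Psi(s),\qquad\Psi(v)=e^{-\mu v/\sigma}\,\frac{S_k(c+v/\sigma)}{S_k(c)} .
\]
This $\Psi$ has the form (\ref{form}) with $a=0$ and $\eps_j=1/(\sigma(\la_j-c))$. By the choice of $c$ and $\sigma$,
\[
\sum_j\eps_j^2\sgn\eps_j=0,\qquad\sum_j|\eps_j|^3=1,\qquad\eps:=\max_j|\eps_j|=\frac1{\sigma d}\to0 .
\]
The Taylor series of the logarithm gives $\log\Psi(v)=v^3/3+O(\eps|v|^4)$ for $|v|\le1/(2\eps)$. So $\Psi(\pm v)^{\pm1}\to e^{v^3/3}$ locally uniformly. Moreover $\omega(R)\ge R^2/(1+\eps^2R^2)$, which implies (\ref{omega}). For the limit function $e^{v^3/3}$ we have $h^\pm=\Ai$. By Lemma \ref{lm:hankel}, $F_k(\mu+\sigma s)\to\TW(s)$ locally uniformly for $s\in\bC$. The second limit follows from (\ref{tau}) and (\ref{twformula}).

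(ii) Every path contains the corner $(-1,0)$. So $L_0^{(m)}$ is the sum of $X_{-1,0}$, which has rate $2d$, and an independent random variable. For all real $x$ and $b\ge0$ we have $\bP(X_{-1,0}>x+b)\ge e^{-2db}\,\bP(X_{-1,0}>x)$. Consequently
\[
1-F_0(\mu+\sigma s)\ge e^{-2\sigma ds}\,(1-F_0(\mu)),\qquad s\ge0 .
\]
If the first limit held and $\sigma d$ were bounded along a subsequence, then $1-\TW(s)$ would decay at most exponentially. This contradicts (\ref{twformula}).
\end{proof}

\section{The large rank limit}\label{large}

Let $\nu$ be a probability measure on $[0,1]$ which is invariant under $\la\mapsto1-\la$, and put $\nu_p=\int\cos(2\pi p\la)\,d\nu(\la)$. For $\rho>0$ and $z\in\bR$ define
\begin{align*}
V(\rho,z)&=\log\frac\rho2-2\sum_{p\ge1}\nu_pK_0(2\pi p\rho)\cos2\pi pz,\\
U(\rho,z)&=z+2\rho\sum_{p\ge1}\nu_pK_1(2\pi p\rho)\sin2\pi pz,
\end{align*}
where $K_0,K_1$ are the modified Bessel functions. Differentiation and the Poisson summation formula give
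\begin{equation}\label{stream}
U_\rho=-\rho V_z,\qquad
U_z=\rho V_\rho=\frac12\sum_{p\in\bZ}\int\frac{\rho^2\,d\nu(\la)}{(\rho^2+(z-\la-p)^2)^{3/2}}>0 .
\end{equation}
If $(\rho,z)$ are regarded as cylindrical coordinates on $\bR^3$, then $-2V$ is the renormalized Newton potential of the charge $\nu$, repeated periodically along the axis. The level curves of $U$ are its field lines. For a point charge this is the potential of Ooguri and Vafa \cite{OV}.

By (\ref{stream}), for each $\kappa\in\bR$ the equation $U=\kappa$ has a unique solution $z=Z(\rho,\kappa)$. Put $Y(\rho,\kappa)=V(\rho,Z(\rho,\kappa))$. Then $Y_\rho=(V_\rho^2+V_z^2)/V_\rho>0$, and $Y\to\infty$ as $\rho\to\infty$.

\begin{df}
$\varrho_\nu(y,\kappa)=\inf\{\rho>0\mid Y(\rho,\kappa)>y\}$.
\end{df}

In words, we follow the field line $U=\kappa$ inwards from infinity until the potential $V$ falls to $y$, and we record the distance to the axis. If the line reaches the axis first, then $\varrho_\nu=0$.

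Since $Y$ is strictly increasing in $\rho$ and jointly continuous in $(\rho,\kappa,\nu)$, the function $\varrho_\nu(y,\kappa)$ is jointly continuous in $(y,\kappa,\nu)$. Here measures carry the weak topology.

\begin{thm}\label{thm:large}
For a sequence of values $n\to\infty$, let $w=w^\gamma$ with $\gamma\in\cP_n$. Assume that the measures $\frac1N\sum_{j=0}^n\delta_{\la_j}$ converge weakly to $\nu$. If $0\le k\le N$ and $k/N\to\kappa$, then
\[
\frac{2|t|}N\,e^{w_k-w_{k-1}}\to\varrho_\nu(y,\kappa)\qquad\text{at}\qquad|t|=Ne^y,
\]
locally uniformly in $y\in\bR$.
\end{thm}

The proof is in section \ref{proof}. The hypothesis holds along a subsequence of any sequence of global solutions with $n\to\infty$, so the theorem describes all possible limits. The limit depends on the Stokes data only through the numbers
\[
\nu_p=\lim_{n\to\infty}\tfrac1N\operatorname{tr}\big((-1)^N\tilde M^{(0)}\big)^p .
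\]

Where it is positive, $\varrho=\varrho_\nu$ satisfies the $SU(\infty)$ Toda equation
\[
(\log\varrho^2)_{yy}+(\varrho^2)_{\kappa\kappa}=0 .
\]
The construction of solutions of this equation from axially symmetric harmonic functions is due to Ward \cite{W}. A Legendre transform of this kind is used in \cite{BD}.

\section{Examples}\label{examples}

\subsection{The case $\gamma=0$}
Here $w=0$ and the rates are $(j-i)/N$. Formula (\ref{tau}) gives $F_k(T)=\exp(-N^2e^{-T/N})=e^{-|t|^2}$, a Gumbel distribution. The product $\sigma d$ does not depend on $N$, and there is no Tracy--Widom limit. The measure $\nu$ is uniform, and $\varrho_\nu=2e^y$.

\subsection{The case of $\bC P^n$}
Here $\gamma_j=n-2j$ for $0\le j\le n$, so $\la_0=\dots=\la_n=\frac12$. The quadrant $i<0\le j$ is tiled by $N\times N$ blocks indexed by $a,b\ge0$, and the rate is $a+b+1$ throughout the block $(a,b)$. We have
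\[
S_0(v)=\frac{\Gamma(\frac12-v)^N}{\Gamma(\frac12+v)^N},\qquad
d=\tfrac12,\qquad\mu=-2Ny_c,\qquad\sigma^3=14\,\zeta(3)N,
\]
where
\[
y_c=\Gamma'(\tfrac12)/\Gamma(\tfrac12)=-\gamma_E-\log4 .
\]
Since $w_{-1}=-w_0$, formula (\ref{tau}) expresses $w_0$ in terms of $F_0$. The other $w_k$ are then determined recursively by (\ref{toda}).

As a check, let $n=1$. The first pole of $S_0$ contributes $(T-4\gamma_E)e^{-T/2}$ to $h^\pm(T)$. The first term of the Fredholm expansion of (\ref{tau}) gives $e^{2w_0}\approx-2|t|(\log\frac{|t|}2+\gamma_E)$ for small $|t|$, in agreement with \cite{MTW}.

\begin{cor}\label{cor:cpn}
Let $w$ be the solution corresponding to $\bC P^n$, write $|t|=Ne^y$, and let $n\to\infty$.

(i) $2e^ye^{2w_0}\to\varrho(y)$, where $\varrho(y)=0$ for $y\le y_c$, and for $y>y_c$ the number $\varrho=\varrho(y)>0$ is determined by
\begin{equation}\label{gap}
y-y_c=\sum_{p\ge0}\bigg(\frac1{p+\frac12}-\frac1{\sqrt{\varrho^2+(p+\frac12)^2}}\bigg).
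\end{equation}

(ii) $N^{-2}\log F_0\to-\int_{-\infty}^y(y-y')\varrho(y')^2dy'$. This limit vanishes for $y\le y_c$, and equals
\[
-\frac{(y-y_c)^3}{21\,\zeta(3)}+O\big((y-y_c)^4\big)\qquad\text{as }y\downarrow y_c .
\]

(iii) At $y=y_c-\frac12(14\,\zeta(3))^{1/3}N^{-2/3}s$ we have
\[
F_0\to\TW(s),\qquad\tfrac14e^{-\gamma_E}(14\,\zeta(3)N)^{1/3}\,e^{2w_0}\to q(s).
\]
\end{cor}

\begin{proof}
Part (iii) is Theorem \ref{thm:tw}.

For (i) we apply Theorem \ref{thm:large} with $\nu=\delta_{1/2}$ and $k=0$. The field line $U=0$ is $z=0$, and
\[
V(\rho,0)=\lim_{m\to\infty}\Big(\log m-\sum_{p=0}^{m-1}\big(\rho^2+(p+\tfrac12)^2\big)^{-1/2}\Big).
\]
Indeed, the two sides have the same derivative by (\ref{stream}), and both are $\log(\rho/2)+o(1)$ as $\rho\to\infty$. The value at $\rho=0$ is $y_c$, which gives (\ref{gap}).

For (ii), formula (\ref{tau}) says that $\partial_y^2(N^{-2}\log F_0)=-(2e^ye^{2w_0})^2$. For $y<y_c$ we have $\log F_0\to0$ by (iii), and so $\partial_y\log F_0\to0$ by concavity. We can therefore integrate (i) twice. The expansion follows from (\ref{gap}), whose right hand side is $\frac72\zeta(3)\varrho^2+O(\varrho^4)$.
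\end{proof}

In the variable $s$, the cubic term in (ii) is $-|s|^3/(12N^2)$, which matches the left tail of $\TW$. For $0<\kappa<1$ the field line $U=\kappa$ ends at the point charge, so $\varrho_\nu(y,\kappa)$ is positive and analytic for all $y$. The transition thus takes place only at the lowest and highest degrees of the cohomology of $\bC P^n$.

\section{Proof of Theorem \ref{thm:large}}\label{proof}

We use the notation (\ref{rho}) with $W=w/N$. The assertion is that $\rho_k(y)\to\varrho_\nu(y,\kappa)$.

For $\rho\ge1$ and any $\nu$ we have $|V-\log(\rho/2)|\le2\sum_pK_0(2\pi p)<\frac1{10}$. Hence
\begin{equation}\label{bounds}
\varrho_\nu(y,\kappa)\le\max(1,3e^y),\qquad\text{and}\qquad\varrho_\nu(y,\kappa)\ge1\ \text{ for }y\ge0 .
\end{equation}

\subsection{Approximate solutions}
Let $f$ be a strictly positive even trigonometric polynomial with period $1$ and mean $1$. In this subsection $V,U$ and $\varrho=\varrho_f$ belong to the measure $f\,d\la$. As $\rho\to0$ we have, uniformly in $z$,
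\begin{equation}\label{axis}
V=f(z)\log\rho+O(1),\qquad V_z=O(|\log\rho|),\qquad U\to\int_0^zf .
\end{equation}
By (\ref{stream}), $\rho V_\rho$ is the convolution of $f$ with a probability density, so $\rho V_\rho\ge\min f$.

It follows that $(V,U)$ is a diffeomorphism from the half-plane $\rho>0$ onto $\bR^2$, with Jacobian $\rho(V_\rho^2+V_z^2)$. Its inverse $(\varrho(y,\kappa),z(y,\kappa))$ satisfies
\begin{equation}\label{hodograph}
\varrho_y=\varrho\,z_\kappa,\qquad z_y=-\varrho\,\varrho_\kappa,\qquad
|(\log\varrho)_\kappa|=\frac{|V_z|}{\varrho^2(V_\rho^2+V_z^2)}\le\frac{|V_z|}{(\min f)^2}.
\end{equation}
As $y\to\infty$, the functions $z-\kappa$ and $\log(\varrho/2)-y$ and their derivatives decay faster than any exponential in $y$. So we may define
\[
\cW(y,\kappa)=-\int_y^\infty\big(z(y',\kappa)-\kappa\big)\,dy' .
\]
This function is odd and $1$-periodic in $\kappa$. By (\ref{hodograph}),
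\[
\cW_\kappa=\log(\varrho/2)-y,\qquad\cW_{yy}=-\varrho^2(\log\varrho)_\kappa .
\]

Put $\kappa_k=(2k+1)/2N$ and $\tilde W_k(y)=\cW(y,\kappa_k)$. Then $\sum_{k=0}^n\tilde W_k=0$, and $\tilde W\to0$ as $y\to\infty$. The number $\log\tilde\rho_k$ is the mean of $\log\varrho$ over $[\kappa_{k-1},\kappa_k]$. In particular $\tilde\rho_k\ge1$ for $y\ge0$. Also, $N\log(\tilde\rho_{k+1}/\tilde\rho_k)$ is a weighted mean of $(\log\varrho)_\kappa$ over $[\kappa_{k-1},\kappa_{k+1}]$. Therefore $\max_k|\tilde r_k(y)|\to0$ for each $y$ as $N\to\infty$, and
\[
|\tilde r_k(y)|\le2\,\sup_\kappa\varrho^2\cdot\sup_\kappa|(\log\varrho)_\kappa| .
\]
The right hand side is independent of $N$, and it is integrable in $y$. At $\infty$ this follows from the decay just noted. At $-\infty$, (\ref{axis}) shows that $(\log\varrho)/y$ lies between two positive constants. The first supremum then decays exponentially, while the second is $O(|y|)$ by (\ref{hodograph}). We conclude that $\int_\bR\|\tilde r\|\,dy\to0$.

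Let $Q_f,Q_\nu:[0,1]\to[0,1]$ be the quantile functions of $f\,d\la$ and $\nu$. By (\ref{axis}), for $0\le k\le n$, the limit of $\tilde W_k/y$ at $-\infty$ is $\tilde g_k=Q_f(\kappa_k)-\kappa_k$. On the other hand $\gamma_k/2N=\la_k-\kappa_k$. The hypothesis of the theorem implies that $\la_{\lfloor N\kappa\rfloor}\to Q_\nu(\kappa)$ for almost all $\kappa\in[0,1]$. So the quantity $\Delta$ of Lemma \ref{lm:stable} tends to $\|Q_\nu-Q_f\|_{L^2}$. That lemma, with $y_0=0$, gives for every $R>0$
\begin{equation}\label{approx}
\limsup_{n\to\infty}\int_{-R}^R\int_0^1\big|\rho_{\lfloor N\kappa\rfloor}(y)-\varrho_f(y,\kappa)\big|^2d\kappa\,dy
\le(2+R)\,\|Q_\nu-Q_f\|_{L^2}^2 .
\end{equation}

\subsection{Convergence in the mean}
Take for $f$ the Fej\'er means of $\nu$, mixed with a small multiple of the constant density so as to be strictly positive. In this way we can make $f\,d\la\to\nu$ weakly on the circle. The convergence also holds on $[0,1]$, because all the measures are invariant under $\la\mapsto1-\la$. Then $Q_f\to Q_\nu$ in $L^2$. Also $\varrho_f\to\varrho_\nu$ pointwise, with the bound (\ref{bounds}). From (\ref{approx}) we obtain
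\begin{equation}\label{mean}
\rho_{\lfloor N\kappa\rfloor}(y)\to\varrho_\nu(y,\kappa)\quad\text{in }L^2([-R,R]\times[0,1])\text{ for every }R .
\end{equation}

\subsection{Pointwise convergence}
We need one more property of the solutions.

\begin{lm}\label{lm:monotone}
For every global solution, each $\rho_k$ is a nondecreasing function of $y$.
\end{lm}

\begin{proof}
By Corollary \ref{cor:cont} we may assume that $\gamma$ is generic. Fix $h>0$, and put
\[
\xi_k(y)=\log\frac{\rho_k(y)}{\rho_k(y+h)},\qquad p_k(y)=\rho_k(y)^2-\rho_k(y+h)^2 .
\]
These have the same sign, and (\ref{rho}) gives $\xi_k''=\frac12N^2(2p_k-p_{k-1}-p_{k+1})$. By Kato's inequality,
\[
(\xi_k^+)''\ge\tfrac12N^2(2p_k^+-p_{k-1}^+-p_{k+1}^+)
\]
in the sense of distributions. Thus $\sum_{k=0}^n\xi_k^+$ is convex. As $y\to\infty$ we have $\xi_k\to-h$. As $y\to-\infty$ we have $\xi_k\to-hN(\la_k-\la_{k-1})<0$, by (\ref{main}). So this convex function has compact support, and is therefore zero.
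\end{proof}

Lemma \ref{lm:stable} with $\tilde W=0$ gives $\|W\|\le2+|y|$, since $|\gamma_k/2N|\le1$. Let $\chi$ be a smooth function of $y$ with compact support. For $0\le k<l\le N$, equation (\ref{rho}) and the Cauchy--Schwarz inequality give
\[
\Big|\int\chi\,(\rho_k^2-\rho_l^2)\,dy\Big|
=\Big|\frac2N\sum_{j=k}^{l-1}\int\chi''\,W_j\,dy\Big|
\le C_\chi\Big(\frac{l-k}N\Big)^{1/2},
\]
with $C_\chi$ independent of $N$. Combining this equicontinuity with (\ref{mean}) and the continuity of $\varrho_\nu$, we see that
\[
\int\chi\,\rho_k^2\,dy\to\int\chi\,\varrho_\nu(y,\kappa)^2\,dy\qquad\text{whenever }k/N\to\kappa .
\]
Monotone functions which converge as distributions to a continuous function converge locally uniformly. By Lemma \ref{lm:monotone} this applies to $\rho_k^2$, and Theorem \ref{thm:large} follows.
\qed

\begin{thebibliography}{MTW}

\bibitem[BGT]{BGT} G. Bonelli, A. Grassi, and A. Tanzini, \emph{New results in $\mathcal N=2$ theories from non-perturbative string}, Ann. Henri Poincar\'e 19 (2018), 743--774.

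\bibitem[BF]{BF} A. Borodin and P. J. Forrester, \emph{Increasing subsequences and the hard-to-soft edge transition in matrix ensembles}, J. Phys. A 36 (2003), 2963--2981.

\bibitem[BP]{BP} A. Borodin and S. P\'ech\'e, \emph{Airy kernel with two sets of parameters in directed percolation and random matrix theory}, J. Stat. Phys. 132 (2008), 275--290.

\bibitem[BD]{BD} M. Bourdeau and M. R. Douglas, \emph{Topological-antitopological fusion and the large $N$ $CP^N$ model}, arXiv:hep-th/9312095.

\bibitem[CV1]{CV1} S. Cecotti and C. Vafa, \emph{Topological--anti-topological fusion}, Nuclear Phys. B 367 (1991), 359--461.

\bibitem[CV2]{CV2} S. Cecotti and C. Vafa, \emph{Exact results for supersymmetric $\sigma$ models}, Phys. Rev. Lett. 68 (1992), 903--906.

\bibitem[CV3]{CV3} S. Cecotti and C. Vafa, \emph{On classification of $N=2$ supersymmetric theories}, Comm. Math. Phys. 158 (1993), 569--644.

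\bibitem[GGH]{GGH} P. Gavrylenko, A. Grassi, and Q. Hao, \emph{Connecting topological strings and spectral theory via non-autonomous Toda equations}, arXiv:2304.11027.

\bibitem[GaL]{GaL} P. Gavrylenko and O. Lisovyy, \emph{Pure $SU(2)$ gauge theory partition function and generalized Bessel kernel}, arXiv:1705.01869.

\bibitem[GH]{GH} M. A. Guest and N.-K. Ho, \emph{A Lie-theoretic description of the solution space of the tt*-Toda equations}, Math. Phys. Anal. Geom. 20 (2017), article 24.

\bibitem[GIL1]{GIL1} M. A. Guest, A. R. Its, and C.-S. Lin, \emph{Isomonodromy aspects of the tt* equations of Cecotti and Vafa I. Stokes data}, Int. Math. Res. Not. 2015, 11745--11784.

\bibitem[GIL2]{GIL2} M. A. Guest, A. R. Its, and C.-S. Lin, \emph{The tt*-Toda equations of $A_n$ type}, arXiv:2302.04597.

\bibitem[GL]{GL} M. A. Guest and C.-S. Lin, \emph{Nonlinear PDE aspects of the tt* equations of Cecotti and Vafa}, J. Reine Angew. Math. 689 (2014), 1--32.

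\bibitem[HM]{HM} S. P. Hastings and J. B. McLeod, \emph{A boundary value problem associated with the second Painlev\'e transcendent and the Korteweg--de Vries equation}, Arch. Rational Mech. Anal. 73 (1980), 31--51.

\bibitem[J1]{J1} K. Johansson, \emph{Shape fluctuations and random matrices}, Comm. Math. Phys. 209 (2000), 437--476.

\bibitem[J2]{J2} K. Johansson, \emph{On some special directed last-passage percolation models}, arXiv:math/0703492.

\bibitem[Ko]{Ko} B. Kostant, \emph{The solution to a generalized Toda lattice and representation theory}, Adv. Math. 34 (1979), 195--338.

\bibitem[MQR]{MQR} K. Matetski, J. Quastel, and D. Remenik, \emph{Polynuclear growth and the Toda lattice}, arXiv:2209.02643.

\bibitem[MTW]{MTW} B. M. McCoy, C. A. Tracy, and T. T. Wu, \emph{Painlev\'e functions of the third kind}, J. Math. Phys. 18 (1977), 1058--1092.

\bibitem[M1]{M1} T. Mochizuki, \emph{Harmonic bundles and Toda lattices with opposite sign}, arXiv:1301.1718.

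\bibitem[M2]{M2} T. Mochizuki, \emph{Harmonic bundles and Toda lattices with opposite sign II}, Comm. Math. Phys. 328 (2014), 1159--1198.

\bibitem[Ok]{Ok} A. Okounkov, \emph{Infinite wedge and random partitions}, Selecta Math. (N.S.) 7 (2001), 57--81.

\bibitem[OV]{OV} H. Ooguri and C. Vafa, \emph{Summing up Dirichlet instantons}, Phys. Rev. Lett. 77 (1996), 3296--3298.

\bibitem[TW1]{TW1} C. A. Tracy and H. Widom, \emph{Level-spacing distributions and the Airy kernel}, Comm. Math. Phys. 159 (1994), 151--174.

\bibitem[TW2]{TW2} C. A. Tracy and H. Widom, \emph{Asymptotics of a class of solutions to the cylindrical Toda equations}, Comm. Math. Phys. 190 (1998), 697--721.

\bibitem[W]{W} R. S. Ward, \emph{Einstein--Weyl spaces and $SU(\infty)$ Toda fields}, Classical Quantum Gravity 7 (1990), L95--L98.

\end{thebibliography}

\end{document}
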